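\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vB}{\boldsymbol{B}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\Phiv}{\varPhi}
\newcommand{\Psiv}{\varPsi}

\begin{document}

\title{\bf All Solenoidal Stationary Flows of \\
the Parabolic Potential Barrier \\
in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
For the barrier $V=V_0-\sum_j\gamma_j^2x_j^2/2$ with arbitrary $\gamma_j>0$, we determine all generalized eigenstates of real energy whose velocity is solenoidal, in two and in three dimensions. No symmetry or separation of variables is assumed. In two dimensions there are exactly three families of complex velocity potentials, even locally. In three dimensions such flows exist if and only if two of the $\gamma_j$ are equal or one is the sum of the other two, and they fall into five types. Their vortex lines are straight, parallel and at most two in number. Just one flow has a velocity component along its vortex line; it needs $\gamma_1:\gamma_2:\gamma_3=1:1:2$ and carries two quanta of circulation. For flows without vortices we find the exact condition of existence in every dimension.
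\end{abstract}

\section{Introduction} \label{s.1}

In classical hydrodynamics every harmonic function gives an incompressible irrotational flow, and vortex lines of any shape can be inserted into it. Madelung's velocity of a quantum state~\cite{madelung} is irrotational by construction. It is seldom solenoidal, since the amplitude and the phase must then obey three equations. Shimbori and Kobayashi~\cite{sk4}, using their one-dimensional eigenfunctions~\cite{sk} and their hydrodynamical method~\cite{sk3}, found solenoidal flows in the two-dimensional isotropic parabolic potential barrier. Among infinitely many states of energy $V_0$, the first two have the complex velocity potentials $W=\pm\gamma\zeta^2/2$, where $\zeta=x+iy$. They suggested that superposition might give further flows.

Later work supplied many more states. Kobayashi and Shimbori~\cite{ks} reduced the problem at energy $V_0$ to free motion by the conformal map $\zeta\mapsto\zeta^2$, and passed to three dimensions for potentials separable into $2+1$ variables. Superpositions of their states show a great variety of vortex patterns~\cite{ks,k}. Chru\'sci\'nski~\cite{c} gave the eigenstates of angular momentum at every real energy. Yan, Konotop, Yulin and Liu~\cite{y} started from a complex velocity potential and designed external potentials which support it, the parabolic barrier among them. These works construct examples. As far as we know, the converse problem of finding {\it all} solenoidal flows has not been solved. In three dimensions it cannot be attacked by conformal maps, and the vortex lines of a stationary state are in general curved~\cite{bb}.

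In the present paper we solve this problem for every parabolic barrier in two and three dimensions and for every real energy. The equations are set up in \S~\ref{s.2}. In \S~\ref{s.3} we show that in two dimensions nothing exists beyond three families, which can be obtained from the constructions just mentioned. In \S~\ref{s.4} we treat the flows without vortices in any number of dimensions. The main result is the list of five types in \S~\ref{s.5}. We prove it by continuing the wave function to complex coordinates, where every vortex line becomes a characteristic plane of the Schr\"odinger equation.

\section{Solenoidal velocities in quantum mechanics} \label{s.2}

We use units in which $\hslash$ and the mass are $1$. The Schr\"odinger equation of the $d$-dimensional barrier at a real energy $E$ is
\begin{equation}
 \Delta\psi+K\psi=0,\qquad
 K=\sum_{j=1}^d\gamma_j^2x_j^2+\varepsilon,\qquad
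 \varepsilon=2(E-V_0), \label{2.1}
\end{equation}
with all $\gamma_j>0$. The equation is elliptic with analytic coefficients, so its solutions are real analytic. Where $\psi\neq0$ the velocity is
\begin{equation}
 \vv=\Im\,(\nabla\psi/\psi). \label{2.2}
\end{equation}
We call a non-zero solution a {\it solenoidal flow} if $\nabla\cdot\vv=0$ wherever $\psi\neq0$, and $\vv$ does not vanish identically. The last condition excludes only the constant multiples of real solutions.

Locally $\psi=Re^{i\Phiv}$ with real $R$ and $\Phiv$, and $\vv=\nabla\Phiv$. The imaginary part of \eqref{2.1} is $2\nabla\Phiv\cdot\nabla R+R\Delta\Phiv=0$. Hence a solenoidal flow is characterized by
\begin{equation}
 \Delta\Phiv=0,\qquad \nabla\Phiv\cdot\nabla R=0,\qquad
 \Delta R+\left(K-|\nabla\Phiv|^2\right)R=0. \label{2.3}
\end{equation}
All lists below are understood up to a constant factor in $\psi$, complex conjugation (time reversal), and the choice, order and orientation of the principal axes of the barrier.

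We write
$$\zeta=x+iy=re^{i\varphi},\qquad \eta=x-iy,$$
so that $\partial_x^2+\partial_y^2=4\partial_\zeta\partial_\eta$. An identity between analytic functions of real $x,y$ remains true when $\zeta,\eta$ are treated as independent complex variables. For an analytic function $f$ of the Cartesian coordinates we put $f^*(\vx)=\overline{f(\bar{\vx})}$. This operation turns a function $G(\zeta)$ into the function $G^*(\eta)=\overline{G(\bar\eta)}$. Variables used as subscripts denote derivatives.

\section{The parabolic potential barrier in two dimensions} \label{s.3}

Here $\psi$ need only be defined on a connected open set, and no condition at infinity is imposed. Take a small disc where $\psi\neq0$ and $\vv\neq0$, and let $W(\zeta)=\Phiv+i\Psiv$ be the complex velocity potential. In the coordinates $\Phiv,\Psiv$, equations \eqref{2.3} say that
\begin{equation}
 R=R(\Psiv),\qquad K/|W'|^2=1-R''/R. \label{3.1}
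\end{equation}
Put $f=1/W'$, so that $\partial/\partial\Phiv=f\partial_\zeta+f^*\partial_\eta$. By \eqref{3.1} this operator annihilates $ff^*K$, that is,
\begin{equation}
 \partial_\zeta(fK)+\partial_\eta(f^*K)=0. \label{3.2}
\end{equation}
This is the classical Killing equation for the Jacobi metric $K\,d\zeta\,d\eta$. In our case
$$K=\alpha(\zeta^2+\eta^2)+\beta\zeta\eta+\varepsilon,\qquad
\alpha=\frac{\gamma_1^2-\gamma_2^2}{4},\qquad
\beta=\frac{\gamma_1^2+\gamma_2^2}{2}>2|\alpha|.$$

Three differentiations of \eqref{3.2} with respect to $\zeta$ give $\partial_\zeta^4(fK)=0$. The coefficient of $\eta$ shows that $\zeta f$ is a polynomial of degree at most three, so
$$f=c/\zeta+c_0+c_1\zeta+c_2\zeta^2.$$
We put this back in \eqref{3.2}. The terms containing $\zeta^{-2}$ give $c\alpha=c\varepsilon=0$. The coefficients of $\zeta^2\eta$, $\zeta$, $\zeta\eta$ and $\zeta^2$ give
\begin{gather*}
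 3\beta c_2+2\alpha\bar c_2=0,\qquad
 2\alpha c_0+\beta\bar c_0+2\varepsilon c_2=0,\\
 c_1+\bar c_1=0,\qquad \alpha(3c_1+\bar c_1)=0.
\end{gather*}
Thus $c_2=c_0=0$ and $c_1=is$, with $s$ real and $\alpha s=0$. As $f\neq0$, we must have $\alpha=0$, say $\gamma_1=\gamma_2=\gamma$, and
$$W'=\frac{\zeta}{c+is\zeta^2},\qquad c\,\varepsilon=0.$$
By analyticity this formula for the complex velocity holds throughout the region.

We conclude that {\it an anisotropic barrier in two dimensions has no solenoidal flow, even locally, and the only complex velocity potentials of the isotropic barrier are}
\begin{alignat}{2}
 W&=-il\log\zeta &\qquad&(\text{any }E), \label{3.3}\\
 W&=a\zeta^2/2 &&(E=V_0), \label{3.4}\\
 W&=-il\log(\zeta^2-\zeta_0^2) &&(E=V_0). \label{3.5}
\end{alignat}
Here $l>0$, $a>0$ and $\zeta_0\neq0$.

It remains to find the states defined in the whole plane. For them the relation $f\psi_\zeta+f^*\psi_\eta=i\psi$ persists for all $\zeta\neq0$. In the case \eqref{3.3} it reads $\psi_\varphi=il\psi$. So $l$ is an integer and $\psi$ is the regular eigenstate of angular momentum $l$, given in~\cite{c}. In the case \eqref{3.4}, equations \eqref{3.1} give
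\begin{equation}
 \psi=Y(xy)\,e^{ia(x^2-y^2)/2},\qquad Y''+(\gamma^2-a^2)Y=0, \label{3.6}
\end{equation}
with $Y$ real. The flows of~\cite{sk4} are those with $a=\gamma$ and $Y=1$ or $Y=xy$. In the case \eqref{3.5} we use, as in~\cite{ks}, the coordinate $(\zeta^2-\zeta_0^2)/2$ near $\zeta_0$. It turns \eqref{2.1} into the Helmholtz equation with wave number $\gamma$, and $\psi$ into a regular solution of angular momentum $l$. So $l$ is again an integer, and
\begin{equation}
 \psi=J_l\!\left(\gamma|\zeta^2-\zeta_0^2|/2\right)e^{il\arg(\zeta^2-\zeta_0^2)}, \label{3.7}
\end{equation}
where $J_l$ is the Bessel function. The stream lines are the Cassini ovals round two equal vortices at $\pm\zeta_0$.

\section{The parabolic potential barrier in any number of dimensions} \label{s.4}

From now on $\psi$ is a solution on all of $\real^d$. We assume either that it belongs to the space $\cS(\real^d)^\times$ of the Gel'fand triplet
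$$\cS(\real^d)\subset L^2(\real^d)\subset\cS(\real^d)^\times$$
used in~\cite{sk4}, that is, it is a tempered distribution, or merely that
\begin{equation}
 |\psi(\vx)|\leqslant Ce^{C|\vx|^2} \label{4.1}
\end{equation}
for some $C$.

\subsection{Continuation to complex coordinates} \label{s.4.1}

For small $\tau>0$, Mehler's kernel
$$k_\tau(\vx,\vy)=\prod_j\left(\frac{\gamma_j}{2\pi\sin\gamma_j\tau}\right)^{1/2}
\exp\left[-\gamma_j\frac{(x_j^2+y_j^2)\cos\gamma_j\tau-2x_jy_j}{2\sin\gamma_j\tau}\right]$$
satisfies $2\partial_\tau k_\tau=(\Delta_{\vy}+K(\vy)-\varepsilon)k_\tau$. It is a Gaussian in $\vy$ whose width tends to zero with $\tau$. Under either assumption, therefore, the pairing $I(\tau,\vx)=\int k_\tau(\vx,\vy)\psi(\vy)\,d\vy$ exists for small $\tau$, and we may integrate by parts in it. Equation \eqref{2.1} then gives $\partial_\tau I=-\varepsilon I/2$. Since $\psi$ is smooth, $I\to\psi(\vx)$ as $\tau\to0$ for real $\vx$. Hence $\psi(\vx)=e^{\varepsilon\tau/2}I(\tau,\vx)$.

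We now fix $\tau$ and let $\vx$ be complex. Completing the square in $\vy$ shows that every Schwartz seminorm of $k_\tau(\vx,\cdot)$, and also $\int|k_\tau|e^{C|\vy|^2}d\vy$, is at most $C'e^{C'|\vx|^2}$. Thus {\it $\psi$ is an entire function, and satisfies a bound \eqref{4.1} on all of $\complex^d$}. In particular it has order at most two.

We shall use the following facts from Hadamard's theory~\cite{t}. The zeros of an entire function of one variable of order at most two, or any subset of them, have a canonical product of order at most two. Two such functions with the same zeros differ by the exponential of a polynomial of degree at most two. It follows that {\it if $h$ is entire on $\complex^d$ and $e^{ih}$ is a quotient of entire functions of order at most two, then $h$ is a polynomial of degree at most two}. To see this, restrict to the complex lines through a point where the denominator is not zero.

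\subsection{Flows without vortices} \label{s.4.2}

We say that a solenoidal flow is {\it without vortices} if $\vv$ extends smoothly to $\real^d$. Nodal surfaces are allowed. Then $\vv=\nabla\Phiv$, where $\Phiv$ is harmonic on $\real^d$ and therefore extends to an entire function. With a suitable additive constant in $\Phiv$, the function $R=\psi e^{-i\Phiv}$ is real on a ball, hence on $\real^d$, and \eqref{2.3} holds everywhere. Since $e^{2i\Phiv}=\psi/\psi^*$, \S~\ref{s.4.1} gives
$$\vv=A\vx+\vb,$$
with $A$ real, symmetric and traceless. We move the origin so that $A\vb=0$. Let $\vx_a$ be the component of $\vx$ in the eigenspace of $A$ with eigenvalue $a$, and let $\nabla_a,\Delta_a$ be the corresponding gradient and Laplacian. They are zero if $a$ is not an eigenvalue.

Let $\cA$ be the set of differential operators with polynomial coefficients which annihilate $R$. By \eqref{2.3} it contains
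$$X=(A\vx+\vb)\cdot\nabla,\qquad L=\Delta+q,\qquad\text{where } q=K-|A\vx+\vb|^2.$$
The set $\cA$ is a vector space closed under commutators, and it contains no operator of multiplication by a non-zero polynomial. Suppose that $D,M\in\cA$ and that $M$ is a finite sum of generalized eigenvectors of $[D,\cdot\,]$ with different eigenvalues. Then each summand lies in $\cA$, because it is obtained by applying a polynomial in $[D,\cdot\,]$ to $M$. We call this {\it splitting $M$ by $D$}.

Give $\vx_a$ the weight $a$, and let $q_\lambda$ be the part of $q$ of weight $\lambda$. Splitting $L$ by $X$ shows that
$$L_\lambda=\Delta_{-\lambda/2}+q_\lambda\in\cA\qquad\text{for every }\lambda.$$
Now $[X,[X,L_0]]$ is the constant $(\vb\cdot\nabla)^2K$, which is positive unless $\vb=0$. So $\vb=0$.

\paragraph{Absence of mixed terms \\}
By a mixed term of $q$ we mean one of the form $\vx_a\cdot\vB(\vx_c)$ with $a\neq0$ and $c\neq a$, where $\vB$ is linear, or affine if $c=0$. Terms linear in $\vx_a$ are thus included. Suppose that there is a non-zero mixed term, and choose one with $|a|$ as large as possible. Then $|c|\leqslant|a|$. Moreover $q_{-2a}$ depends only on $\vx_{-a}$, since any other monomial of weight $-2a$ is mixed and contains a variable whose weight exceeds $|a|$ in modulus. We have
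$$M\equiv L_{a+c}=\Delta_e+\vx_a\cdot\vB(\vx_c)+\tilde q,\qquad e=-(a+c)/2,$$
where $|e|<|a|$, and $\tilde q$ contains neither $\vx_a$ nor $\vx_c$. Hence
$$N\equiv\tfrac12[L_{-2a},M]=\vB(\vx_c)\cdot\nabla_a\in\cA.$$
If $e\neq c$, then $[N,M]=|\vB|^2$ lies in $\cA$, which is impossible.

If $e=c$, then $c=-a/3\neq0$. By the singular value decomposition there are orthonormal coordinates $s_i$ and $t_i$ in the two eigenspaces such that $\vx_a\cdot\vB=\sum\nu_is_it_i$ with $\nu_i>0$. We find
\begin{align*}
 [M,N]&=\sum\left(2\nu_i\partial_{s_i}\partial_{t_i}-\nu_i^2t_i^2\right),\\
 -\tfrac12[M,[M,N]]&=\sum\nu_i^2\left(s_i\partial_{s_i}+3t_i\partial_{t_i}+2\right).
\end{align*}
Split $M$ by the last operator. The terms $s_it_i$ have the positive eigenvalues $4\nu_i^2$, while all other terms have eigenvalues $\leqslant0$. So $\sum\nu_is_it_i\in\cA$, which is again impossible. Thus $q$ has no mixed terms.

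\paragraph{The condition of existence \\}
It follows that $K=q+|A\vx|^2$ is a sum of quadratic forms in the separate $\vx_a$ with $a\neq0$, and of a quadratic polynomial in $\vx_0$. After a translation of $\vx_0$ and rotations within the eigenspaces, $K$ has the form \eqref{2.1}, and
\begin{equation}
 \Phiv=\frac12\sum a_jx_j^2,\qquad \sum a_j=0,\qquad \sum a_jx_j\partial_jR=0. \label{4.2}
\end{equation}
The equation $L_0R=0$ reads
\begin{equation}
 \Bigl[\,\sum_{a_j=0}\left(\partial_j^2+\gamma_j^2x_j^2\right)+\varepsilon\Bigr]R=0. \label{4.3}
\end{equation}
Put $\mu_j=\gamma_j^2-a_j^2$. For $a\neq0$ we have $L_{-2a}=\Delta_a+\sum_{a_k=-a}\mu_kx_k^2$, and
$$\tfrac14[L_{-2a},L_{2a}]
=\sum_{a_j=a}\mu_j\left(x_j\partial_j+\tfrac12\right)
-\sum_{a_k=-a}\mu_k\left(x_k\partial_k+\tfrac12\right).$$
Under this operator the terms $\partial_j^2$ and $x_k^2$ of $L_{-2a}$ have the eigenvalues $-2\mu_j$ and $-2\mu_k$. Splitting once more, we get for all $a\neq0$ and $\gamma>0$
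\begin{equation}
 \Bigl[\,\sum_{a_j=a,\ \gamma_j=\gamma}\partial_j^2
 +(\gamma^2-a^2)\sum_{a_k=-a,\ \gamma_k=\gamma}x_k^2\Bigr]R=0. \label{4.4}
\end{equation}
Conversely, \eqref{4.2}--\eqref{4.4} imply \eqref{2.3}, so these linear equations describe all flows without vortices. When the first sum in \eqref{4.4} is empty, the operator is a multiplication and must vanish. Therefore
\begin{equation}
 a_k\neq0,\pm\gamma_k\quad\Longrightarrow\quad
 a_j=-a_k\ \text{ and }\ \gamma_j=\gamma_k\ \text{ for some }j. \label{4.5}
\end{equation}

We can now show that {\it in any dimension, a barrier has a solenoidal flow without vortices at some real energy if and only if}
\begin{equation}
 \sum_js_j\gamma_j=0\qquad\text{\it for some }s_j\in\{0,1,-1\}\text{\it, not all zero.} \label{4.6}
\end{equation}
If two of the $\gamma_j$ are equal, \eqref{4.6} holds trivially. If they are all different and a flow exists, \eqref{4.5} gives $a_j=s_j\gamma_j$, and \eqref{4.6} is the condition $\sum a_j=0$. Conversely, given \eqref{4.6}, the function
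$$\exp\Bigl(\frac i2\sum_js_j\gamma_jx_j^2\Bigr)\prod_{s_j=0}Z_j(x_j),\qquad
Z_j''+\gamma_j^2x_j^2Z_j=0,$$
with real non-zero $Z_j$, is a flow without vortices at $E=V_0$. It is bounded. Indeed, for any real solution of $Z''+(\gamma^2x^2+\varepsilon)Z=0$, the quantity $Z^2+Z'^2/(\gamma^2x^2+\varepsilon)$ does not increase with $|x|$ when $|x|$ is large.

\section{The parabolic potential barrier in three dimensions} \label{s.5}

Let $Z,Z_1,Z_2$ denote real solutions of
\begin{equation}
 Z''+(\gamma_3^2z^2+\varepsilon)Z=0, \label{5.1}
\end{equation}
and let $Y_1,Y_2$ denote real solutions of the equation in \eqref{3.6}. Let $l$ be a positive integer, $a>0$, $\zeta_0\neq0$, and let $c_0,c_1$ be real. We shall prove that {\it the solenoidal flows of a three-dimensional barrier which are tempered, or satisfy \eqref{4.1}, are exactly the non-zero solutions in that class of the following five types}:
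\begin{align*}
 \text{{\it Type} 1.}\quad&\gamma_1=\gamma_2=\gamma,\quad\text{any }E,\\*
 &\psi=\left[Y_1(xy)Z_1(z)+Y_2(xy)Z_2(z)\right]e^{ia(x^2-y^2)/2}.\\[6pt]
 \text{{\it Type} 2.}\quad&\gamma_3=\gamma_1+\gamma_2,\quad E=V_0,\\*
 &\psi=(c_0+c_1xyz)\,e^{i(\gamma_1x^2+\gamma_2y^2-\gamma_3z^2)/2}.\\[6pt]
 \text{{\it Type} 3.}\quad&\gamma_1=\gamma_2,\quad\text{any }E,\\*
 &\psi=R(r,z)\,e^{il\varphi},\quad\text{any solution of this form with $R$ real}.\\[6pt]
 \text{{\it Type} 4.}\quad&\gamma_1=\gamma_2=\gamma,\quad\text{any }E,\\*
 &\psi=J_l\!\left(\gamma|\zeta^2-\zeta_0^2|/2\right)e^{il\arg(\zeta^2-\zeta_0^2)}Z(z).\\[6pt]
 \text{{\it Type} 5.}\quad&\gamma_1=\gamma_2=\gamma,\quad\gamma_3=2\gamma,\quad E=V_0,\\*
 &\psi=z\,(x+iy)^2\,e^{i\gamma(x^2+y^2-2z^2)/2}.
\end{align*}

That these are solenoidal flows is quickly checked. Each phase is harmonic, and types 1 and 4 solve \eqref{2.1} by \eqref{3.6}, \eqref{3.7} and \eqref{5.1}. Types 2 and 5 have the form $Qe^{ih}$ with $\Delta Q=\Delta h=\nabla h\cdot\nabla Q=0$ and $|\nabla h|^2=K$, so they too solve \eqref{2.1}. Type 3 occurs at every energy, for instance as the product of a state with the potential \eqref{3.3} and a real function of $z$. Types 2, 4 and 5, and type 1 with $a\leqslant\gamma$, are polynomially bounded and hence tempered. Type 1 with $a>\gamma$ satisfies \eqref{4.1}. The rest of this section shows that the list is complete.

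\subsection{Corner flows} \label{s.5.1}

Consider first a flow without vortices, in the form \eqref{4.2}.

If one of the $a_j$ vanishes, we may take them to be $a,-a,0$. Then $\gamma_1=\gamma_2$, since otherwise \eqref{4.5} would give $\gamma_1=a=\gamma_2$. By \eqref{4.2} the Taylor series of $R$ contains $x$ and $y$ only through $xy$. Equation \eqref{4.4} becomes the equation for $Y$ in the variable $xy$, and \eqref{4.3} becomes \eqref{5.1}. This is type 1.

If no $a_j$ vanishes, no two of them are opposite, and we may take $a_1,a_2>0>a_3$. Then \eqref{4.5} gives $\gamma_j=|a_j|$, so $\gamma_3=\gamma_1+\gamma_2$, and \eqref{4.3} gives $\varepsilon=0$. By \eqref{4.4} we have $R_{zz}=0$. By \eqref{4.2} it follows that $R=c_0+zQ(x,y)$, where every monomial of $Q$ has the weight $\gamma_1+\gamma_2$. If $\gamma_1\neq\gamma_2$, then \eqref{4.4} gives $Q_{xx}=Q_{yy}=0$, so $Q=c_1xy$. If $\gamma_1=\gamma_2$, then $Q$ is a harmonic quadratic form, which a rotation brings to $c_1xy$. This is type 2.

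\subsection{Vortex lines} \label{s.5.2}

For any solenoidal flow the quotient $F=\psi/\psi^*$ is meromorphic on $\complex^3$, and $F^*=1/F$. On a real ball $F=e^{2i\Phiv}$, so that
\begin{equation}
 \Delta\log F=0 \label{5.2}
\end{equation}
identically. If $F$ vanishes on no complex surface, it has no poles either, and the flow is without vortices. We therefore suppose that $F$ vanishes on an irreducible complex surface $\Sigma$, to some order $l\geqslant1$. The scalar product is extended bilinearly to $\complex^3$, and a plane is called {\it null} if its normal $\vn$ satisfies $\vn\cdot\vn=0$.

\paragraph{The vortex lines are straight \\}
Near a generic point of $\Sigma$ we can write $F=f^l$, with $f$ holomorphic and $\vn=\nabla f\neq0$. Equation \eqref{5.2} becomes $\nabla f\cdot\nabla f=f\Delta f$. Let $H$ be the Hessian of $f$. On $\Sigma$ this equation and its gradient give
$$\vn\cdot\vn=0,\qquad 2H\vn=(\operatorname{tr}H)\,\vn.$$
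The tangent plane is spanned by $\vn$ and a vector $\ve$ with $\ve\cdot\vn=0$ and $\ve\cdot\ve=1$. Clearly $\vn\cdot H\vn=\ve\cdot H\vn=0$. Choose $\vn'$ with $\vn'\cdot\vn'=\vn'\cdot\ve=0$ and $\vn'\cdot\vn=1$. Then
$$\operatorname{tr}H=2\vn'\cdot H\vn+\ve\cdot H\ve=\operatorname{tr}H+\ve\cdot H\ve,$$
so $\ve\cdot H\ve=0$ as well. The form $H$ thus vanishes on the tangent planes. This means that $\Sigma$ is locally the graph of a function whose second derivatives vanish. Being irreducible, {\it $\Sigma$ is a null plane}.

The real and imaginary parts of its normal are orthogonal and of equal length. We can therefore choose real Cartesian coordinates in which $\Sigma$ is the plane $\zeta=0$. Its real points form the $z$-axis. These coordinates are not yet known to be principal axes. We shall use only that $K$ is a real quadratic polynomial with positive definite quadratic part.

\paragraph{The vortex lines are parallel \\}
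Since $\psi=F\psi^*$, we can write $\psi=\zeta^n\phi$, with $n\geqslant1$ and with $\phi$ entire and not identically zero on $\Sigma$. Equation \eqref{2.1} becomes $4n\phi_\eta+\zeta(\Delta\phi+K\phi)=0$. Hence
\begin{equation}
 \phi\ \text{ depends only on $z$ on the plane }\zeta=0. \label{5.3}
\end{equation}
Suppose that $\psi$ also vanishes on a null plane $c_1\zeta+c_2\eta+c_3z=c_4$ which is not parallel to $\Sigma$. Then $\phi$ vanishes on the line where the two planes meet. By \eqref{5.3}, $z$ is constant on this line, so $c_2=0$. The null condition $4c_1c_2+c_3^2=0$ now gives $c_3=0$, and the planes are parallel after all.

Thus the only null planes on which $\psi$ vanishes are of the form $\zeta=\text{const}$, and for $\psi^*$ they are of the form $\eta=\text{const}$. The zeros of $F$ are planes $\zeta=\zeta_j$, on which $F$ and $\psi$ vanish to the same order. Its poles are the planes $\eta=\bar\zeta_j$.

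Restricting $\psi$ to a generic line on which $\eta$ and $z$ are constant, we see that the $\zeta_j$, with their multiplicities, have a canonical product $G(\zeta)$ of order at most two. The function $\psi G^*/(\psi^*G)$ has neither zeros nor poles, and has modulus one at real points. By \S~\ref{s.4.1} it equals $e^{2ih}$, where $h$ is a real polynomial of degree at most two. By \eqref{5.2}, $h$ is harmonic. A real harmonic polynomial in $x,y$ alone is the imaginary part of a polynomial in $\zeta$, whose exponential we may absorb in $G$. In this way we reach
\begin{gather}
 \psi=G(\zeta)\,u,\qquad u^*=e^{-2ih}u,\qquad \Phiv=\arg G+h, \label{5.4}\\
 h=\frac{\kappa}{4}(2z^2-\zeta\eta)+z(b+p\zeta+\bar p\eta), \label{5.5}
\end{gather}
where $u$ is entire, $\kappa$ and $b$ are real, and $p$ is complex. With $\lambda(\zeta)=G'/G$, the equations for $\psi$ and $\psi^*$ become
\begin{equation}
 \Delta u+4\lambda u_\eta+Ku=0,\qquad
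 \Delta u^*+4\lambda^*u^*_\zeta+Ku^*=0. \label{5.6}
\end{equation}

\paragraph{The equations on a null plane \\}
We keep the origin on a vortex line, which may be any one of them, and denote its multiplicity by $l$. By \eqref{5.3}, $u$ reduces on $\zeta=0$ to a function $g(z)\not\equiv0$. By \eqref{5.4}, $e^{-ih}u$ is real at real points. So, for real $z$ with $g(z)\neq0$,
$$g'/g=iw+\sigma,\qquad w=\kappa z+b,$$
where $\sigma(z)$ is real. For such $z$ we define the entire function of $\eta$
$$T(\eta,z)=\left.\frac{u^*_\zeta}{u^*}\right|_{\zeta=0}
=\left.\left(\frac{u_\zeta}{g}-2ih_\zeta\right)\right|_{\zeta=0}.$$

Since $\lambda=l/\zeta+O(1)$, the first of equations \eqref{5.6} gives $4(l+1)u_{\zeta\eta}+g''+Kg=0$ on $\zeta=0$. This is the same as
\begin{equation}
 4(l+1)T_\eta=2i(l+1)\kappa-K|_{\zeta=0}-g''/g. \label{5.7}
\end{equation}
On the same plane $u^*=e^{-2ih}g$, so the second of equations \eqref{5.6} reads
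$$4T_\eta+4(\lambda^*-2ih_\eta)T+K+g''/g-4h_z(h_z+ig'/g)-2i\kappa=0.$$
Here $h_\eta=\bar pz$ and $h_z=w+\bar p\eta$. Eliminating $K+g''/g$ by \eqref{5.7}, we get
\begin{equation}
 lT_\eta-(\lambda^*-2i\bar pz)T=\frac{il\kappa}{2}-(w+\bar p\eta)(\bar p\eta+i\sigma). \label{5.8}
\end{equation}

Write $\lambda^*=l/\eta+k(\eta)$, with $k$ regular at $0$. The pole in \eqref{5.8} must cancel, so $T(0,z)=0$. The value of \eqref{5.8} at $\eta=0$ then gives
\begin{equation}
 w\sigma=l\kappa/2. \label{5.9}
\end{equation}
Let $K|_{\zeta=0}=K_0(z)+K_1(z)\eta+K_2\eta^2$. Here $K_0$ is a real quadratic with positive leading coefficient, $K_1$ is affine and $K_2$ is constant. Integrating \eqref{5.7} and using \eqref{5.9}, we find $T=T_1\eta+T_2\eta^2+T_3\eta^3$, where
\begin{equation}
 T_1=\frac{i\kappa}{4}-\frac{K_0-w^2+\sigma'+\sigma^2}{4(l+1)},\quad
 T_2=-\frac{K_1}{8(l+1)},\quad
 T_3=-\frac{K_2}{12(l+1)}. \label{5.10}
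\end{equation}
After division by $\eta$, what remains of \eqref{5.8} is
\begin{equation}
 \bigl(k(\eta)-2i\bar pz\bigr)(T_1+T_2\eta+T_3\eta^2)
 =lT_2+\bar p(w+i\sigma)+(2lT_3+\bar p^2)\eta. \label{5.11}
\end{equation}

We now show that $p=0$. If $p\neq0$, there are three cases.

(i) $T_3\neq0$. Letting $\eta\to\infty$ in \eqref{5.11} gives $k(\infty)=2i\bar pz$. This is absurd, as $k$ does not depend on $z$.

(ii) $T_3=0$ and $T_2\not\equiv0$. The same limit gives $(k(\infty)-2i\bar pz)T_2(z)=\bar p^2$. This is absurd, as the left side is a non-constant polynomial.

(iii) $T_3=0$ and $T_2\equiv0$. Differentiating \eqref{5.11} in $\eta$ gives $k'T_1=\bar p^2$, so $T_1$ is constant. Putting $\eta=0$ gives $w+i\sigma=\text{const}-2iT_1z$. Hence $\sigma$ is affine and $\kappa=2\Im T_1=\kappa/2$, so $\kappa=0$. By \eqref{5.10}, $K_0+\sigma^2$ is then constant. This is absurd, as its coefficient of $z^2$ is positive.

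Thus $p=0$. The component of the velocity along the vortex lines is $w(z)$ everywhere, and \eqref{5.8} reduces to
\begin{equation}
 lT_\eta=\lambda^*T. \label{5.12}
\end{equation}

\subsection{Flows along a vortex line} \label{s.5.3}

Let $w\not\equiv0$. We first show that $G$ is a multiple of $\zeta^l$ and that $T_2=T_3=0$.

If $\kappa\neq0$, then $T\not\equiv0$ because $\Im T_1=\kappa/4$. For fixed $z$, \eqref{5.12} makes $G^*$ a multiple of $T^l$, so $G$ is a polynomial. Suppose that it has a zero $\zeta_1\neq0$. Moving the origin to $\zeta_1$ and restoring the form \eqref{5.5} multiplies $G$ by a constant times $e^{-i\kappa\bar\zeta_1\zeta/2}$. By the same argument the new function is also a polynomial, which is impossible. So $G$ is a multiple of $\zeta^l$, and \eqref{5.12} gives $T_2=T_3=0$.

If $\kappa=0$ and $b\neq0$, then $\sigma=0$ by \eqref{5.9}, and $T_1$ is a polynomial of degree exactly two in $z$. By \eqref{5.12}, $T/T_1$ is independent of $z$. As $T_2$ and $T_3$ have lower degree than $T_1$, they vanish. Then $\lambda^*=l/\eta$, and $G$ is again a multiple of $\zeta^l$.

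In both cases $K_1=K_2=0$. Since $K$ is real, this means that $K=\gamma^2r^2+K_0(z)$ for some $\gamma>0$. We may take $G=\zeta^l$, $\Phiv=l\varphi+h$ and $R=r^le^{-ih}u$. The second of equations \eqref{2.3} is
$$\frac{l}{r^2}R_\varphi-\frac{\kappa}{2}rR_r+wR_z=0.$$
It holds for each Fourier component of $R$ in $\varphi$. For a component which depends on $\varphi$, the lowest power of $r$ in the first term could not be cancelled. So $R$ is axially symmetric, and
$$R=\sum_{n\geqslant0}r^{l+2n}R_n(z),\qquad wR_n'=\kappa\left(\frac l2+n\right)R_n,$$
where the $R_n$ are entire and $R_0\not\equiv0$.

If $\kappa=0$, then $R$ is independent of $z$. By \eqref{2.3} so is $K$, which is false. Hence $\kappa\neq0$, and we shift $z$ to make $b=0$. Now $R_n$ is a multiple of $z^{l/2+n}$. Therefore $l$ is even and $R=f(s)$, where $s=r^2z$ and $f$ has a zero of order $l/2$ at $s=0$. In the variables $s$ and $z$, the last of equations \eqref{2.3} is
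$$\left(\frac{s^2}{z^2}+4sz\right)f''+4zf'
+\left[\left(\gamma^2-\frac{\kappa^2}{4}\right)\frac sz-\frac{l^2z}{s}
+K_0(z)-\kappa^2z^2\right]f=0.$$
The coefficient of $z^{-2}$ gives $f''=0$, so $f$ is a multiple of $s$ and $l=2$. The other terms then give $\kappa=\pm2\gamma$ and $K_0=4\gamma^2z^2$. The two signs are exchanged by time reversal together with $y\mapsto-y$. This is type 5.

\subsection{Plane flows round vortex lines} \label{s.5.4}

There remains the case $w\equiv0$, in which $h=0$ and $u=u^*$. The difference of equations \eqref{5.6} is $\lambda u_\eta=\lambda^*u_\zeta$. Near $\zeta=0$ the function $P=G^{1/l}$ is holomorphic with a simple zero. In the coordinates $P,P^*$ the equation becomes $Pu_P=P^*u_{P^*}$, so that
$$u=f(t,z)=g(z)+\sum_{n\geqslant1}f_n(z)t^n,\qquad t=P(\zeta)P^*(\eta).$$
Equation \eqref{5.6} now reads
\begin{equation}
 4P'{P^*}'\left[tf_{tt}+(l+1)f_t\right]+f_{zz}+Kf=0. \label{5.13}
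\end{equation}
Since $K$ is not a function of $z$ alone, there is a smallest $n\geqslant1$ with $f_n\not\equiv0$. Dividing \eqref{5.13} by $f$ and expanding in $\zeta$, we obtain
\begin{equation}
 K+g''/g=c(z)\,\zeta^{n-1}\frac{d}{d\eta}P^*(\eta)^n+O(\zeta^n),\qquad c\not\equiv0. \label{5.14}
\end{equation}
The right side contains the monomial $(\zeta\eta)^{n-1}$, and the left side is quadratic in $\zeta,\eta$. So either $n=2$ and $P$ is linear, or $n=1$ and $P$ is a polynomial of degree at most three.

Thus $G=P^l$ with a polynomial $P$, and $l$ divides the multiplicity of every vortex line. Our line was arbitrary, so all multiplicities are equal. Hence $P$ has only simple zeros, and up to a constant it is the same for every line. Let $N\leqslant3$ be its degree.

\paragraph{One vortex line \\}
If $N=1$, then $\psi$ is a multiple of $\zeta^lu$, where $u$ is a real function of $r^2$ and $z$. Consequently $K=-\Delta\psi/\psi$ is symmetric about the $z$-axis. This is type 3.

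\paragraph{Several vortex lines \\}
If $N\geqslant2$, then $n=1$ at every line. The real function $g$ is the same for all of them. Indeed, $u=g_j(z)$ on $\zeta=\zeta_j$ and $u=u^*=g_k(z)$ on $\eta=\bar\zeta_k$, and these planes meet in a line on which $z$ is arbitrary. So \eqref{5.14} gives
\begin{equation}
 K(\zeta_j,\eta,z)+g''/g=c_j(z)\,{P^*}'(\eta),\qquad c_j\not\equiv0,\quad j=1,\dots,N. \label{5.15}
\end{equation}
In particular $K_{\eta\eta}$, and with it its conjugate $K_{\zeta\zeta}$, is non-zero if $N=3$ and zero if $N=2$. Let $\eta_c$ be a zero of ${P^*}'$. By \eqref{5.15} the polynomial in $\zeta$
$$K(\zeta,\eta_c,z)+g''/g$$
has $N$ different zeros. For $N=3$ its degree is exactly two, so this case is impossible. For $N=2$ its degree is at most one, so it vanishes identically.

We move the origin to the midpoint $\bar\eta_c$ of the two vortices. Then we may take $P=\zeta^2-\zeta_0^2$, and $K$ is independent of $\zeta$ on $\eta=0$. Since $K$ is real,
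$$K=\gamma^2\zeta\eta+K_0(z),\qquad g''+K_0g=0,$$
where $K_0$ now refers to the new axis. After a shift of $z$, $g$ is a solution $Z$ of \eqref{5.1}. Equation \eqref{5.13} becomes
$$\zeta\eta\left\{16\left[tf_{tt}+(l+1)f_t\right]+\gamma^2f\right\}+f_{zz}+K_0f=0.$$
Since $\zeta_0\neq0$, the functions $\zeta\eta$ and $t$ are independent, so the expression in braces vanishes. Its power series solutions are the multiples of $t^{-l/2}J_l(\gamma\sqrt t/2)$, and $f(0,z)=Z(z)$. This is type 4, and the proof is complete.

\section{Discussion} \label{s.6}

We have found every solenoidal stationary flow of the parabolic potential barrier in two and three dimensions. In the plane this settles how far the superpositions proposed in~\cite{sk4} can lead. Although they produce very rich vortex patterns~\cite{ks,k}, a state with a complex velocity potential has at most two vortices, and if there are two they have the same circulation.

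In three dimensions the list shows that {\it a solenoidal flow exists at $E\neq V_0$ if and only if two of the $\gamma_j$ are equal, and at $E=V_0$ if and only if two are equal or one is the sum of the other two}. It was remarked in~\cite{sk4} that the isotropic barrier has no stationary flows in three dimensions. That remark applies to products of the one-dimensional states with complex energies. Among all generalized eigenstates such flows exist, as was seen in~\cite{ks}, and the solenoidal ones are exactly types 1, 3 and 4.

The flows which are not confined to parallel planes are types 2 and 5, and both need an anisotropic barrier. Type 5 has the velocity potential
$$\Phiv=2\varphi+\frac{\gamma}{2}(r^2-2z^2),$$
which describes a line vortex on the axis of a stagnation flow. Classically the circulation and the rate of strain of such a flow can be chosen freely. Here {\it the shape of the barrier, the energy, the rate of strain and the circulation number $2$ are all forced}.

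The proof that vortex lines are straight and parallel uses only that $\psi$ and $K$ are entire, and that $K$ is real at real points. It therefore applies to other potentials as well. The conclusion recalls the theorem of Baird and Wood~\cite{bw} that the fibres of a harmonic morphism from $\real^3$ to a surface are parallel lines, although here only the phase is assumed to be harmonic.

The restriction to three dimensions is essential for this rigidity. In the four-dimensional isotropic barrier consider
$$\psi=f\bigl((x_1+ix_2)(x_3+ix_4)\bigr)\,
e^{i\gamma(x_1^2+x_2^2-x_3^2-x_4^2)/2},$$
where $f$ is any non-zero polynomial. The first factor is holomorphic in two complex variables, so it is harmonic and has a harmonic argument. It is also constant along the gradient of the quadratic phase. Thus $\psi$ is a tempered solenoidal flow at $E=V_0$, with a curved vortex surface for each non-zero root of $f$. For $d\geqslant4$ we have settled only the flows without vortices. We also leave open whether further flows appear in three dimensions when $\psi$ is allowed to grow faster than \eqref{4.1}; such states lie outside the Gel'fand triplet.

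\end{document}
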